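\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\opd}{\mathrm{opD}}
\newcommand{\rst}{{\restriction}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Ordinal op-Dimension]{On Ordinal op-Dimension and a Two-Cardinal Form of Keisler's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

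\begin{abstract}
In this paper, we compute how many pairwise inconsistent partial types of size $\kappa$ there can be over a set of size $\lambda$ in a countable unstable NIP theory. We extend op-dimension to an ordinal-valued dimension and show that, when this dimension is defined, countable unions do not increase the number of pairwise inconsistent types. Combined with pcf theory, this leaves two possible answers, according to whether the theory has infinitely many independent orders. It follows, in ZFC, that the two-cardinal counting function of every countable theory is one of eight explicit functions. This proves Adler's conjecture that there are only finitely many.
\end{abstract}

\maketitle

\section*{Introduction}

Several of the main dividing lines of model theory were first found by counting types. Building on work of Morley and Shelah, Keisler \cite{Keisler} gave the final form of this count. For a countable complete theory, the supremum of the number of complete types over a set of size $\kappa$ is given by one of the six functions
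\[
 \kappa,\quad \kappa+2^{\aleph_0},\quad \kappa^{\aleph_0},\quad \ded\kappa,\quad (\ded\kappa)^{\aleph_0},\quad 2^\kappa .
\]
The fourth and fifth belong to the unstable NIP theories. The fifth occurs for those that carry infinitely many independent orders, which Keisler called \emph{multi-order} theories.

Complete types do not detect simplicity, but small partial types do. Let $f_T(\kappa,\lambda)$ be the supremum of the sizes of families of pairwise inconsistent partial types, each with at most $\kappa$ formulas, over a set of size $\lambda$. The diagonal $f_T(\kappa,\kappa)$ is Keisler's function, and Casanovas \cite{Casanovas} characterized simple and supersimple theories by the values off the diagonal. Adler conjectured that countable theories give rise to only finitely many functions $f_T$ (see Section 10 of \cite{CJ}). Recently, Chernikov and Jiang \cite[Proposition 10.15]{CJ} computed $f_T$ for all countable theories that are simple or have the independence property. For the remaining theories, the unstable NIP ones, they give bounds, including a lower bound in terms of branches of trees.

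In this article, we settle the remaining case. Write $\ded(\kappa,\lambda)$ for the supremum of the numbers of cofinal branches in trees with at most $\lambda$ nodes and regular height at most $\kappa$.

\begin{mainthm}
Let $T$ be a countable complete unstable NIP theory, and let $\aleph_0\le\kappa\le\lambda$. Then
\[
 f_T(\kappa,\lambda)=\begin{cases}
 \ded(\kappa,\lambda) & \text{if $T$ is not multi-order,}\\
 \ded(\kappa,\lambda)^{\aleph_0} & \text{if $T$ is multi-order.}
 \end{cases}
\]
The value is the same if only types in one variable are counted.
\end{mainthm}

So there are eight functions in all (Corollary \ref{Cor_Eight}), and Adler's conjecture holds. No hypothesis on cardinal arithmetic is made. As with Keisler's theorem, this is the point, since under GCH the values $\ded(\kappa,\lambda)$, $\ded(\kappa,\lambda)^{\aleph_0}$ and $\lambda^\kappa$ coincide.

The new content is the upper bound. Extending each partial type to a complete one and quoting Keisler gives a bound in terms of $\ded\lambda$, which forgets that the types are small. To exploit their size, we use the idea of Guingona and Hill \cite{GH} that the number of independent orders in a type behaves as a dimension, their op-dimension. A theory that is not multi-order may still have infinite op-dimension, so we let the dimension take ordinal values. We also require the parameters of the orders to come from a given set $A$. The resulting dimension $\opd_A$ has the following properties.
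\begin{itemize}
\item It is an ordinal for every partial type, provided $T$ is not multi-order. Hence it is eventually constant along any increasing chain of partial types.
\item Suppose that many extensions of a type $\pi$ carry the same independent orders and that a single formula tells them apart. Then that formula supplies one more independent order, and $\pi$ has larger dimension than these extensions.
\item Consequently, for $\chi\ge|A|^{\aleph_0}$, countable increasing unions from a stock of $\chi$ partial types over $A$ yield at most $\chi$ pairwise inconsistent types, where the trivial bound is $\chi^{\aleph_0}$.
\end{itemize}
The last property is exactly what is needed to apply pcf theory, which covers a set of size $\kappa$ by \emph{countably many} sets from a family of size $\ded(\kappa,\lambda)$.

Several ingredients are borrowed. Pigeonholing on the parameters of a pattern goes back to Shelah's bound on the number of types in an NIP formula \cite{ShelahCT} and to Keisler's theorem. Ranking a well-founded tree of patterns follows Shelah's original dp-ranks \cite{Shelah863}. The set theory in Section \ref{Sec_Cover} is assembled from results and methods of Shelah \cite{ShelahCA}, and pcf theory was applied to $\ded$ by Chernikov and Shelah \cite{CS}. Finally, the lower bounds are essentially those of \cite{CJ}; we prove them in the form that we need.

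\subsection{Outline of the Article}

In Section \ref{Sec_Defs}, we define the counting functions, recall IRD-patterns, and introduce ordinal op-dimension. In Section \ref{Sec_Unions}, we prove the theorem on countable unions. Section \ref{Sec_Cover} contains the covering result and involves no model theory beyond Skolem hulls. In Section \ref{Sec_Main}, we prove the Main Theorem and list the eight functions.

\subsection{Notation}

Throughout, $T$ is a complete theory with infinite models in a countable language $\LL$, and $\UU$ is a monster model. The letter $x$ denotes a finite tuple of variables, and $\kappa\le\lambda$ are infinite cardinals. Partial types are always consistent. We put $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$, and for a statement $s$ we let $[s]$ be $1$ if $s$ is true and $0$ otherwise. If $z(x)$ is a complete type over $A$ and $\psi(x,y)$ is an $\LL$-formula, then $z\rst\psi$ is the set of instances of $\psi$ and $\neg\psi$ that lie in $z$. The set of all such restrictions is $S_\psi(A)$.

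\section{Definitions and Basic Results}\label{Sec_Defs}

\subsection{Counting Partial Types and Counting Branches}

We begin with the two quantities that we will compare.

\begin{defn}
For $0<n<\omega$, let $f^n_T(\kappa,\lambda)$ be the supremum of $|P|$ over all families $P$ of pairwise inconsistent partial types in $n$ variables such that
\begin{itemize}
\item each member of $P$ has at most $\kappa$ formulas, and
\item all members of $P$ are over one set of size at most $\lambda$.
\end{itemize}
Let $f_T(\kappa,\lambda)=\sup_n f^n_T(\kappa,\lambda)$.
\end{defn}

\begin{defn}
A \emph{$(\kappa,\lambda)$-family} is a set $F$ of sequences, all of the same infinite regular length $\theta\le\kappa$, such that
\[
 |\{\eta\rst j : \eta\in F,\ j<\theta\}|\le\lambda .
\]
Let $\ded(\kappa,\lambda)$ be the supremum of the sizes of $(\kappa,\lambda)$-families.
\end{defn}

This is a form of Shelah's tree power. It is monotone in both arguments, and
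\[
 \lambda^{\aleph_0}\le\ded(\kappa,\lambda)\le\lambda^\kappa ,
\]
the first inequality being witnessed by all $\omega$-sequences from $\lambda$. It is well known that $\ded(\kappa,\kappa)$ equals $\ded\kappa$, the supremum of the numbers of cuts in linear orders of size $\kappa$ (see Section 6 of \cite{CKS}).

We will use two classical counting results. The second is usually stated with an infinite ladder pointing in one of two directions. Reversing and shifting a finite piece of that ladder gives the form below.

\begin{fact}[Shelah; see {\cite[Section II.4]{ShelahCT}}]\label{Fact_Shelah}
If $\psi(x,y)$ is NIP and $|C|\le\kappa$, then $|S_\psi(C)|\le\ded\kappa$.
\end{fact}

\begin{fact}[Erd\H{o}s--Makkai \cite{EM}]\label{Fact_EM}
Let $B$ be an infinite set, and let $\mathcal{Z}$ be a family of more than $|B|$ subsets of $B$. For every $\ell<\omega$, there are $Z_0,\dots,Z_{\ell-1}\in\mathcal{Z}$ and $c_0,\dots,c_{\ell-1}\in B$ such that $c_t\in Z_s$ if and only if $s\le t$.
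\end{fact}

\subsection{IRD-Patterns and Multi-Order Theories}

Independent orders are recorded by the following notion, due to Shelah \cite[Definition III.7.1]{ShelahCT}. We follow the conventions of \cite{GH}.

\begin{defn}
Let $\pi(x)$ be a partial type, let $\alpha,\beta\le\omega$ with $\beta>0$, and let $\sigma=\langle\varphi_i(x,y_i):i<\alpha\rangle$ be a sequence of $\LL$-formulas. An array $\langle b_{i,j}:i<\alpha,\ j<\beta\rangle$ is an \emph{IRD-pattern in $\pi$ of shape $\sigma$, depth $\alpha$ and length $\beta$} if, for every $h:\alpha\to\beta$, the type $\pi$ is consistent with the \emph{$h$-path}
\[
 \{\varphi_i(x,b_{i,j})^{[h(i)\le j]} : i<\alpha,\ j<\beta\}.
\]
When $\pi$ is empty, we speak of a pattern \emph{in $x$}. The theory $T$ is \emph{multi-order} if there is an IRD-pattern of depth $\omega$ and length $\omega$ in some finite tuple $x$.
\end{defn}

Deleting rows from a pattern, or passing to subsequences of its rows, again gives a pattern. Ramsey's Theorem and compactness therefore give the following standard translation.

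\begin{fact}\label{Fact_Indisc}
Let $\sigma=\langle\varphi_i(x,y_i):i<\alpha\rangle$, where $\alpha\le\omega$.
\begin{enumerate}
\item Suppose there is an IRD-pattern in $x$ of shape $\sigma$ and length $\omega$, and let $J_i$ ($i<\alpha$) be infinite linear orders. Then there are mutually indiscernible sequences $\langle b_{i,j}:j\in J_i\rangle$ such that
\[
 \{\varphi_i(x,b_{i,j})^{[j\in W_i]}: i<\alpha,\ j\in J_i\}
\]
is consistent for every choice of final segments $W_i\subseteq J_i$.
\item Conversely, suppose that the sequences $\langle b_{i,j}:j\in J_i\rangle$ are mutually indiscernible and that the displayed set is consistent for some final segments $W_i$ that are infinite and co-infinite. Then there is an IRD-pattern in $x$ of shape $\sigma$ and length $\omega$.
\end{enumerate}
\end{fact}

The next lemma is the infinite-depth counterpart of the sub-additivity of op-dimension \cite[Theorem 2.2]{GH}. It is known (see \cite[Section 4]{Simon} for NIP theories, and compare \cite{TT}), but the proof is short.

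\begin{lemma}\label{Lem_OneVar}
If $T$ is multi-order, then there is an IRD-pattern of depth $\omega$ and length $\omega$ in a single variable.
\end{lemma}

\begin{proof}
It suffices to show that if there is such a pattern in $xx'$, then there is one in $x$ or in $x'$. By Fact \ref{Fact_Indisc} (1), there are mutually indiscernible rows $I_i=\langle b_{i,j}:j\in\QQ\setminus\{0\}\rangle$, for $i<\omega$, and a tuple $aa'$ such that $\varphi_i(a,a',b_{i,j})$ holds if and only if $j>0$. By Ramsey's Theorem and compactness, we may also assume that the negative and positive halves of all the rows are mutually indiscernible over $a$.

If, for some $n$, the rows $I_i$ with $i\ge n$ are mutually indiscernible over $a$, then we append $a$ to their entries and apply Fact \ref{Fact_Indisc} (2) to get a pattern in $x'$.

Suppose there is no such $n$, and fix $n$. The type over $a$ of finitely many increasing tuples from the rows $I_i$ ($i\ge n$) depends only on how many entries lie in each half of each row. So some formula over $a$ changes its truth value when a single entry moves across $0$. That is, there are $i\ge n$, a finite tuple $d$ from the rows of index at least $n$, an open interval $W$ around $0$ containing no index that $d$ uses in row $i$, and a formula $\xi$ such that, for $j\in W\setminus\{0\}$,
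\[
 \models\xi(a,b_{i,j},d)\iff j>0 .
\]
Repeat this $\omega$ times, each time taking $n$ beyond all the rows used so far. The resulting sequences $\langle b_{i,j}d: j\in W\setminus\{0\}\rangle$ are mutually indiscernible, so Fact \ref{Fact_Indisc} (2) gives a pattern in $x$.
\end{proof}

\subsection{The Ordinal op-Dimension of a Type}

Op-dimension records only the depths of the patterns in a type. We keep track of their shapes as well.

\begin{defn}
Let $\pi(x)$ be a partial type over $A$. Let $\Sigma_A(\pi)$ be the set of finite sequences $\sigma$ of $\LL$-formulas such that, for every $0<m<\omega$, there is an IRD-pattern in $\pi$ of shape $\sigma$ and length $m$ whose entries are tuples from $A$.
\end{defn}

The set $\Sigma_A(\pi)$ is countable, contains the empty sequence, and is closed under initial segments. If this tree has an infinite branch, then compactness gives an IRD-pattern of depth $\omega$ and length $\omega$ with that branch as its shape. So the tree is well-founded whenever $T$ is not multi-order.

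\begin{defn}
Suppose $T$ is not multi-order. For $\sigma\in\Sigma_A(\pi)$, define recursively
\[
 \rk(\sigma)=\sup\{\rk(\tau)+1:\tau\in\Sigma_A(\pi)\text{ extends $\sigma$ by one term}\}.
\]
The \emph{ordinal op-dimension of $\pi$ over $A$}, written $\opd_A(\pi)$, is the rank of the empty sequence.
\end{defn}

\begin{rem}
By \cite[Lemma 1.23]{GH}, a small type $\pi$ has op-dimension at least $n$ exactly when $\Sigma_\UU(\pi)$ contains a sequence of length $n$. Thus $\opd_\UU(\pi)$ agrees with the op-dimension of $\pi$ whenever either is finite. The restriction to parameters from $A$ matters, because it will allow us to count the patterns.
\end{rem}

\begin{lemma}\label{Lem_Rank}
Suppose $T$ is not multi-order, and let $\pi(x)$ and $\pi'(x)$ be partial types over $A$.
\begin{enumerate}
\item If $\pi\subseteq\pi'$, then $\opd_A(\pi)\ge\opd_A(\pi')$.
\item If there is a formula $\psi(x,y)$ such that $\langle\psi\rangle^\frown\sigma\in\Sigma_A(\pi)$ for all $\sigma\in\Sigma_A(\pi')$, then $\opd_A(\pi)>\opd_A(\pi')$.
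\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we have $\Sigma_A(\pi')\subseteq\Sigma_A(\pi)$. In (2), the part of $\Sigma_A(\pi)$ above $\langle\psi\rangle$ contains a copy of $\Sigma_A(\pi')$. Hence $\langle\psi\rangle$ has rank at least $\opd_A(\pi')$, and the empty sequence has larger rank.
\end{proof}

\section{Countable Unions of Partial Types}\label{Sec_Unions}

\subsection{Adding an Independent Order}

In this subsection, we consider a family of partial types that all carry the same patterns. We complete them in such a way that any order among the completions is independent of those patterns.

For $n<\omega$, let
\[
 X_n=\{(m,h): 0<m<\omega,\ h:n\to m\}.
\]
An \emph{$\ell$-box} is a subset of $X_n$ of the form $\{m\}\times\prod_{i<n}J_i$, where $J_i\subseteq m$ and $|J_i|=\ell$ for all $i<n$. Call a subset of $X_n$ \emph{rich} if it contains an $\ell$-box for every $0<\ell<\omega$. Clearly $X_n$ is rich and $\emptyset$ is not. By iterating the pigeonhole principle, every $2$-coloring of a sufficiently large box is constant on some $\ell$-box. So the sets that are not rich form a proper ideal. Fix an ultrafilter $\mathcal{V}_n$ on $X_n$ all of whose members are rich.

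\begin{lemma}\label{Lem_AddRow}
Let $A$ be infinite, let $\pi(x)$ be a partial type over $A$, and let $\sigma$ be a finite sequence of formulas. Let $Q$ be a set of partial types over $A$ that contain $\pi$. Suppose that, for each $0<m<\omega$, there is one array $\bb^m$ of tuples from $A$ that is an IRD-pattern of shape $\sigma$ and length $m$ in every $q\in Q$.

Then there are complete types $z_q\supseteq q$ over $A$, for $q\in Q$, such that for every formula $\psi(x,y)$,
\[
 |\{z_q\rst\psi:q\in Q\}|>|A|\quad\Longrightarrow\quad\langle\psi\rangle^\frown\sigma\in\Sigma_A(\pi).
\]
\end{lemma}

\begin{proof}
Let $n$ be the length of $\sigma$. For $q\in Q$ and $(m,h)\in X_n$, choose a complete type $w^q_{m,h}$ over $A$ that contains $q$ and the $h$-path of $\bb^m$. Let $z_q$ be the limit of these types along $\mathcal{V}_n$. That is, a formula lies in $z_q$ if and only if it lies in $w^q_{m,h}$ for $\mathcal{V}_n$-almost all $(m,h)$. Then $z_q$ is a complete type over $A$ containing $q$.

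Suppose that the types $z_q\rst\psi$ take more than $|A|$ values, and fix $0<\ell<\omega$. By Fact \ref{Fact_EM}, there are $q_0,\dots,q_{\ell-1}\in Q$ and tuples $c_0,\dots,c_{\ell-1}$ from $A$ such that
\[
 \psi(x,c_t)^{[s\le t]}\in z_{q_s}\quad\text{for all } s,t<\ell .
\]
These are finitely many conditions, and the same ultrafilter was used for every $q$. Hence the set
\[
 \bigl\{(m,h)\in X_n : \psi(x,c_t)^{[s\le t]}\in w^{q_s}_{m,h}\text{ for all }s,t<\ell\bigr\}
\]
belongs to $\mathcal{V}_n$. So it contains an $\ell$-box $\{m\}\times\prod_{i<n}J_i$.

Consider the array whose first row is $\langle c_t:t<\ell\rangle$ and whose remaining rows are $\langle b^m_{i,j}:j\in J_i\rangle$ for $i<n$. A path through it is given by some $s<\ell$ and some $h\in\prod_{i<n}J_i$. The type $w^{q_s}_{m,h}$ contains both this path and $\pi$. Thus the array is an IRD-pattern in $\pi$ of shape $\langle\psi\rangle^\frown\sigma$ and length $\ell$, with entries from $A$. As $\ell$ was arbitrary, $\langle\psi\rangle^\frown\sigma\in\Sigma_A(\pi)$.
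\end{proof}

\subsection{Counting Increasing Unions}

We can now prove the main model-theoretic result of the paper. Nothing is assumed about the sizes or the form of the types in $\mathcal{K}$.

\begin{thm}\label{Thm_Unions}
Suppose $T$ is not multi-order. Let $A$ be infinite, let $\chi\ge|A|^{\aleph_0}$, and let $\mathcal{K}$ be a set of at most $\chi$ partial types in $x$ over $A$. Let $P$ be a family of pairwise inconsistent partial types, each of which is the union of a chain $\pi_0\subseteq\pi_1\subseteq\cdots$ of members of $\mathcal{K}$. Then $|P|\le\chi$.
\end{thm}

\begin{proof}
By the usual coding of finitely many formulas by one, there are $\LL$-formulas $\psi_k(x,y_k)$, for $k<\omega$, with the following property: every formula in $x$ over $A$ is, for all large $k$, equivalent to an instance of $\psi_k$ over $A$.

Suppose that $|P|>\chi$. For each $p\in P$, fix a chain $\langle\pi_k(p):k<\omega\rangle$ in $\mathcal{K}$ with union $p$. By Lemma \ref{Lem_Rank} (1), the ordinals $\opd_A(\pi_k(p))$ are non-increasing in $k$. After dropping finitely many terms from each chain, we may assume that
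\begin{equation}\label{Eq_Constant}
 \opd_A(\pi_k(p))=\opd_A(\pi_0(p))\quad\text{for all } p\in P \text{ and } k<\omega .
\end{equation}

For each $p\in P$, $k<\omega$, $\sigma\in\Sigma_A(\pi_k(p))$ and $0<m<\omega$, choose an IRD-pattern $\bb^m(p,k,\sigma)$ in $\pi_k(p)$ of shape $\sigma$ and length $m$, with entries from $A$. Let the \emph{record} of $p$ consist of
\begin{itemize}
\item the type $\pi_0(p)$,
\item the sequence of trees $\langle\Sigma_A(\pi_k(p)):k<\omega\rangle$, and
\item the function $(k,\sigma,m)\mapsto\bb^m(p,k,\sigma)$.
\end{itemize}
There are at most $\chi\cdot2^{\aleph_0}\cdot|A|^{\aleph_0}=\chi$ records. So there is $P'\subseteq P$ with $|P'|>\chi$ whose members all have the same record. For $p\in P'$, write $\pi=\pi_0(p)$ and $\Sigma_k=\Sigma_A(\pi_k(p))$.

For each $k<\omega$ and $\sigma\in\Sigma_k$, Lemma \ref{Lem_AddRow} applies to $\pi$, $\sigma$ and $Q=\{\pi_k(p):p\in P'\}$. It gives complete types $z(p,k,\sigma)\supseteq\pi_k(p)$ over $A$, for $p\in P'$. We claim that, for each $k$, there is $\sigma_k\in\Sigma_k$ such that
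\begin{equation}\label{Eq_Few}
 |\{z(p,k,\sigma_k)\rst\psi_k:p\in P'\}|\le|A| .
\end{equation}
If this failed for some $k$, then Lemma \ref{Lem_AddRow} would give $\langle\psi_k\rangle^\frown\sigma\in\Sigma_A(\pi)$ for every $\sigma\in\Sigma_k$. By Lemma \ref{Lem_Rank} (2), we would have $\opd_A(\pi)>\opd_A(\pi_k(p))$ for $p\in P'$, contradicting \eqref{Eq_Constant}.

By \eqref{Eq_Few}, the map
\[
 p\longmapsto\langle z(p,k,\sigma_k)\rst\psi_k:k<\omega\rangle
\]
takes at most $|A|^{\aleph_0}\le\chi$ values on $P'$. So it takes the same value on two distinct types $p,q\in P'$. Since $p\cup q$ is inconsistent, there are finite conjunctions $\xi$ from $p$ and $\xi'$ from $q$ such that $\xi\wedge\xi'$ is inconsistent. Take $k$ so large that $\pi_k(p)\vdash\xi$, that $\pi_k(q)\vdash\xi'$, and that $\xi$ is equivalent to an instance of $\psi_k$ over $A$. Then $\xi$ lies in $z(p,k,\sigma_k)$, and therefore in $z(q,k,\sigma_k)$. But the latter type also contains $\xi'$, a contradiction.
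\end{proof}

\section{Covering by Countably Many Small Sets}\label{Sec_Cover}

In this section, we show that $\ded(\kappa,\lambda)$ sets of size $\kappa$ suffice to cover every subset of $\lambda$ of size $\kappa$, provided that we may use countably many of them at a time.

\subsection{Products of Regular Cardinals}

For a nonempty set $\mathfrak{a}$ of regular cardinals, $\pcf(\mathfrak{a})$ is the set of cofinalities of the ultraproducts of $\prod\mathfrak{a}$. It contains $\mathfrak{a}$, and $\pcf(\mathfrak{a}\cup\mathfrak{b})=\pcf(\mathfrak{a})\cup\pcf(\mathfrak{b})$. We write $\cf\prod\mathfrak{a}$ for the least size of a subset of $\prod\mathfrak{a}$ that is cofinal under pointwise domination. The set $\mathfrak{a}$ is \emph{progressive} if $|\mathfrak{a}|<\min\mathfrak{a}$.

The following results are due to Shelah \cite[Chapters I and II]{ShelahCA}. They are also presented in Sections 3--5 of \cite{AM}.

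\begin{fact}\label{Fact_pcf}
Let $\mathfrak{a}$ be a progressive set of regular cardinals.
\begin{enumerate}
\item The set $\pcf(\mathfrak{a})$ has a largest element, and $\max\pcf(\mathfrak{a})=\cf\prod\mathfrak{a}$.
\item If $\mathfrak{b}\subseteq\pcf(\mathfrak{a})$ is progressive, then $\pcf(\mathfrak{b})\subseteq\pcf(\mathfrak{a})$.
\item If $\rho$ is regular and $\sup\mathfrak{a}<\rho\le\max\pcf(\mathfrak{a})$, then $\rho\in\pcf(\mathfrak{b})$ for some set $\mathfrak{b}\subseteq[\min\mathfrak{a},\sup\mathfrak{a}]$ of regular cardinals with $|\mathfrak{b}|\le|\mathfrak{a}|$.
\item If $\mathfrak{a}$ is infinite and $|\mathfrak{a}|^+<\min\mathfrak{a}$, then there is a cofinal $G\subseteq\prod\mathfrak{a}$ such that, for every $\nu>\min\mathfrak{a}$,
\[
 |\{g\rst(\mathfrak{a}\cap\nu):g\in G\}|\le\max\pcf(\mathfrak{a}\cap\nu).
\]
\end{enumerate}
\end{fact}

Here (3) is the ``no holes'' theorem. For (4), see \cite[Section II.3]{ShelahCA}. It also follows from Section 5 of \cite{AM}, on taking $G$ to consist of the characteristic functions of $|\mathfrak{a}|^+$-presentable models. The restriction of such a function to $\mathfrak{a}\cap\nu$ is the maximum of finitely many members of the fixed universal sequences for cardinals in $\pcf(\mathfrak{a}\cap\nu)$.

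\begin{lemma}\label{Lem_Product}
If $\mathfrak{a}$ is a set of at most $\kappa$ regular cardinals in the interval $(\kappa,\lambda]$, then $\cf\prod\mathfrak{a}\le\ded(\kappa,\lambda)$.
\end{lemma}

\begin{proof}
Call a nonempty set of at most $\kappa$ regular cardinals in $(\kappa^+,\lambda]$ \emph{admissible}. Removing $\kappa^+$ from $\mathfrak{a}$ changes $\cf\prod\mathfrak{a}$ by a factor of at most $\lambda$, so we may assume that $\mathfrak{a}$ is admissible. By Fact \ref{Fact_pcf} (1), we may also assume that $\max\pcf(\mathfrak{a})>\lambda$.

Choose an admissible $\mathfrak{b}$ with $\max\pcf(\mathfrak{b})>\lambda$ and with $\nu=\sup\mathfrak{b}$ as small as possible. Since $\nu\le\lambda$, we still have $\max\pcf(\mathfrak{b}\setminus\{\nu\})>\lambda$. By minimality, $\sup(\mathfrak{b}\setminus\{\nu\})=\nu$. Hence $\nu$ is singular, of cofinality $\theta\le\kappa$, and $\mathfrak{b}\subseteq\nu$.

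For each $\rho\in\mathfrak{a}\setminus\nu$, we have $\nu<\rho\le\lambda$. So Fact \ref{Fact_pcf} (3) gives an admissible $\mathfrak{b}_\rho\subseteq\nu$ with $\rho\in\pcf(\mathfrak{b}_\rho)$. Let
\[
 \mathfrak{c}=\mathfrak{b}\cup(\mathfrak{a}\cap\nu)\cup\bigcup_{\rho\in\mathfrak{a}\setminus\nu}\mathfrak{b}_\rho .
\]
Then $\mathfrak{c}$ is admissible and cofinal in $\nu$, and $\mathfrak{a}\subseteq\pcf(\mathfrak{c})$. By Fact \ref{Fact_pcf} (1) and (2), $\cf\prod\mathfrak{a}\le\cf\prod\mathfrak{c}$.

Let $\langle\nu_j:j<\theta\rangle$ be increasing and cofinal in $\nu$, with $\nu_0>\min\mathfrak{c}$. By the minimality of $\nu$, we have $\max\pcf(\mathfrak{c}\cap\nu_j)\le\lambda$ for every $j<\theta$. Let $G\subseteq\prod\mathfrak{c}$ be given by Fact \ref{Fact_pcf} (4), and for $g\in G$ put
\[
 \eta_g=\langle g\rst(\mathfrak{c}\cap\nu_j):j<\theta\rangle .
\]
The map $g\mapsto\eta_g$ is injective. For $j<\theta$, the sequence $\eta_g\rst j$ is determined by $g\rst(\mathfrak{c}\cap\nu_j)$, for which there are at most $\lambda$ possibilities. So $\{\eta_g:g\in G\}$ is a $(\kappa,\lambda)$-family, and $\cf\prod\mathfrak{c}\le|G|\le\ded(\kappa,\lambda)$.
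\end{proof}

\subsection{The Covering Family}

We pass from products to coverings by the usual comparison of two Skolem hulls, as in Shelah's work on covering numbers \cite[Section II.5]{ShelahCA}.

\begin{prop}\label{Prop_Cover}
There is a family $\mathcal{C}$ of subsets of $\lambda$, each of size at most $\kappa$, such that
\begin{enumerate}
\item $|\mathcal{C}|\le\ded(\kappa,\lambda)$, and
\item every $Y\subseteq\lambda$ of size at most $\kappa$ is contained in the union of a chain $C_0\subseteq C_1\subseteq\cdots$ of members of $\mathcal{C}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sk$ denote the Skolem hull in $(H(\Theta),\in,<^*)$, where $\Theta$ is a large regular cardinal and $<^*$ is a well-ordering of $H(\Theta)$. For $N\subseteq H(\Theta)$ of size $\kappa$, let $\mathfrak{a}(N)$ be the set of regular cardinals in $N\cap(\kappa,\lambda]$. By Lemma \ref{Lem_Product}, we can fix a cofinal set $G_N\subseteq\prod\mathfrak{a}(N)$ of size at most $\ded(\kappa,\lambda)$. Put $N_0=\Sk(\kappa\cup\{\kappa,\lambda\})$, and define
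\[
 \mathcal{N}_0=\{N_0\},\qquad \mathcal{N}_{k+1}=\{\Sk(N\cup\ran g):N\in\mathcal{N}_k,\ g\in G_N\}.
\]
Let $\mathcal{C}=\{N\cap\lambda:N\in\bigcup_k\mathcal{N}_k\}$. Its members have size at most $\kappa$, and (1) holds.

Given $Y$, we build increasing chains of hulls $N_k\subseteq M_k$ of size $\kappa$, with $N_k\in\mathcal{N}_k$. Start with $M_0=\Sk(N_0\cup Y)$. At stage $k$, each $\rho\in\mathfrak{a}(N_k)$ is regular and larger than $\kappa$, so $\sup(M_k\cap\rho)<\rho$. Choose $g_k\in G_{N_k}$ with $g_k(\rho)\ge\sup(M_k\cap\rho)$ for all such $\rho$, and put
\[
 N_{k+1}=\Sk(N_k\cup\ran g_k),\qquad M_{k+1}=\Sk(M_k\cup N_{k+1}).
\]
Let $N=\bigcup_kN_k$ and $M=\bigcup_kM_k$. It suffices to show that $M\cap\lambda\subseteq N$.

Suppose that $\gamma\in(M\cap\lambda)\setminus N$, and let $\delta$ be the least ordinal in $N$ above $\gamma$. Then $\delta\le\lambda$. Also, $\delta$ is a limit ordinal, since otherwise its predecessor would lie in $N\cap[\gamma,\delta)$. Let $\rho=\cf\delta\in N$, and let $u\in N$ be an increasing cofinal map from $\rho$ to $\delta$. By elementarity, there is $\zeta\in M\cap\rho$ with $u(\zeta)\ge\gamma$.

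There is $\zeta'\in N\cap\rho$ with $\zeta'\ge\zeta$. Indeed, if $\rho\le\kappa$, take $\zeta'=\zeta$. Otherwise, take $\zeta'=g_k(\rho)$, where $k$ is so large that $\rho\in N_k$ and $\zeta\in M_k$. Now $u(\zeta')\in N\cap[\gamma,\delta)$, contradicting the choice of $\delta$.
\end{proof}

\section{The Eight Functions}\label{Sec_Main}

\subsection{Upper Bounds}

The results of the last two sections now fit together directly.

\begin{thm}\label{Thm_Upper}
If $T$ is NIP, then $f_T(\kappa,\lambda)\le\ded(\kappa,\lambda)^{\aleph_0}$. If, moreover, $T$ is not multi-order, then $f_T(\kappa,\lambda)\le\ded(\kappa,\lambda)$.
\end{thm}

\begin{proof}
Put $\chi=\ded(\kappa,\lambda)$. Let $P$ be a family of pairwise inconsistent partial types in $x$, each with at most $\kappa$ formulas, over a set $A$. We may assume that $|A|=\lambda$. Let $\mathcal{C}$ be a family of subsets of $A$ as in Proposition \ref{Prop_Cover}.

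Enumerate the $\LL$-formulas of the form $\varphi(x,y)$ as $\langle\varphi_i:i<\omega\rangle$. For a complete type $z(x)$ over $A$, a set $C\subseteq A$ and $k<\omega$, let $z[k,C]$ be the set of instances of $\varphi_i$ and $\neg\varphi_i$, with $i<k$ and parameters in $C$, that lie in $z$. Let $\mathcal{K}$ be the set of all $z[k,C]$ with $k<\omega$ and $C\in\mathcal{C}$. By Fact \ref{Fact_Shelah},
\[
 |\mathcal{K}|\le|\mathcal{C}|\cdot\ded\kappa\le\chi .
\]

For $p\in P$, choose a complete type $z\supseteq p$ over $A$ and a chain $C_0\subseteq C_1\subseteq\cdots$ in $\mathcal{C}$ whose union contains the parameters of $p$. Let $p^*=\bigcup_kz[k,C_k]$. Then $p\subseteq p^*$, so the types $p^*$ are pairwise inconsistent. Each is the union of an increasing chain of members of $\mathcal{K}$. Therefore $|P|\le\chi^{\aleph_0}$.

If $T$ is not multi-order, then Theorem \ref{Thm_Unions} applies, because $\chi\ge\lambda^{\aleph_0}$. It gives $|P|\le\chi$.
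\end{proof}

\subsection{Lower Bounds}

Two paths through a pattern may become compatible once they are thinned out to $\kappa$ formulas. We prevent this by making the number of alternations maximal, as in Shelah's proof that unstable NIP theories have the strict order property.

\begin{lemma}\label{Lem_Lower}
Suppose that $T$ is NIP and that there is an IRD-pattern of depth $\alpha$ and length $\omega$ in $x$, where $0<\alpha\le\omega$. Let $F_i$ ($i<\alpha$) be $(\kappa,\lambda)$-families. Then $f^{|x|}_T(\kappa,\lambda)\ge\prod_{i<\alpha}|F_i|$.
\end{lemma}

\begin{proof}
We first turn each $F_i$ into a family of cuts. Order linearly the entries of the sequences in $F_i$, and adjoin new extreme symbols $-\infty$ and $+\infty$. For $\eta\in F_i$, of length $\theta_i$, put
\[
 L_\eta=\{(\eta\rst j)^\frown\langle-\infty\rangle:j<\theta_i\},\qquad
 R_\eta=\{(\eta\rst j)^\frown\langle+\infty\rangle:j<\theta_i\}.
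\]
Order the union of all these sets lexicographically. Then $L_\eta<R_\eta$. Moreover, if $\eta<_{\mathrm{lex}}\eta'$, then discarding the terms with $j$ at most the first place of disagreement leaves infinite subsets
\begin{equation}\label{Eq_Blocks}
 \widetilde L_\eta<\widetilde R_\eta<\widetilde L_{\eta'}<\widetilde R_{\eta'} .
\end{equation}
Let $J_i$ be this linear order followed by copies $E_{i,2}<E_{i,3}<\cdots$ of $\omega$. Then $|J_i|\le\lambda$. Let $\langle\varphi_i:i<\alpha\rangle$ be the shape of the given pattern, and let $\langle b_{i,j}:j\in J_i\rangle$ ($i<\alpha$) be as in Fact \ref{Fact_Indisc} (1).

Let $e=\langle e_i:i<\alpha\rangle$ be a sequence of positive integers. An \emph{$e$-set} is a set of formulas of the form
\[
 \{\varphi_i(x,b_{i,j})^{[s\text{ is odd}]}: i<\alpha,\ s\le e_i,\ j\in B_{i,s}\},
\]
where $B_{i,0}<\dots<B_{i,e_i}$ are infinite subsets of $J_i$. By mutual indiscernibility and compactness, either all $e$-sets are consistent or none is. In the first case, call $e$ \emph{good}.

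The constant sequence $1$ is good, and goodness is preserved by decreasing entries. By NIP, the $i$th entries of good sequences are bounded for each $i$. So we may choose recursively $e_i$ maximal such that $\langle e_0,\dots,e_i,1,1,\dots\rangle$ is good. By compactness, the resulting sequence $e$ is good. By construction, increasing any one of its entries destroys goodness.

For $\bar\eta\in\prod_{i<\alpha}F_i$, let $p_{\bar\eta}$ be the $e$-set with
\[
 B_{i,0}=L_{\eta_i},\qquad B_{i,1}=R_{\eta_i},\qquad B_{i,s}=E_{i,s}\ \text{ for } 2\le s\le e_i .
\]
It is consistent and has at most $\kappa$ formulas. All the types $p_{\bar\eta}$ are over one set of size at most $\lambda$.

Suppose that $\bar\eta\ne\bar\eta'$, say $\eta_i<_{\mathrm{lex}}\eta'_i$. In row $i$, take the four blocks given by \eqref{Eq_Blocks}, followed by the blocks $E_{i,s}$ for $2\le s\le e_i$. In the other rows, take the blocks of $p_{\bar\eta}$. This exhibits an $e'$-set inside $p_{\bar\eta}\cup p_{\bar\eta'}$, where $e'$ is obtained from $e$ by adding $2$ to the $i$th entry. Hence $p_{\bar\eta}\cup p_{\bar\eta'}$ is inconsistent.
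\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $\chi=\ded(\kappa,\lambda)$. The upper bounds on $f_T$ are Theorem \ref{Thm_Upper}, so it suffices to prove matching lower bounds on $f^1_T$.

Since $T$ is unstable, some formula $\varphi(x,y)$ with $|x|=1$ has the order property \cite[Theorem II.2.13]{ShelahCT}. This gives an IRD-pattern of depth $1$ and length $\omega$ in $x$. By Lemma \ref{Lem_Lower}, $f^1_T(\kappa,\lambda)\ge\chi$.

Now suppose that $T$ is multi-order. By Lemmas \ref{Lem_OneVar} and \ref{Lem_Lower}, we have $f^1_T(\kappa,\lambda)\ge\prod_{i<\omega}|F_i|$ for all $(\kappa,\lambda)$-families $F_i$. If the supremum $\chi$ is attained, or if $\cf\chi=\omega$, we can choose the $F_i$ so that their sizes are non-decreasing with supremum $\chi$. The product is then $\chi^{\aleph_0}$. Otherwise, $\chi$ is a limit cardinal of uncountable cofinality, so $\chi^{\aleph_0}=\sup_{\mu<\chi}\mu^{\aleph_0}$. Each term of this supremum is at most $|F|^{\aleph_0}$ for some $(\kappa,\lambda)$-family $F$. In all cases, $f^1_T(\kappa,\lambda)\ge\chi^{\aleph_0}$.
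\end{proof}

\subsection{Connections to Keisler's Theorem}

We finish by placing the Main Theorem in the full classification. Lines (1)--(5) and (8) below are not new. The stable lines come from the stability spectrum theorem, and the simple lines rest on \cite{Casanovas}. For these six lines, we rely on \cite[Proposition 10.15]{CJ}.

\begin{cor}\label{Cor_Eight}
Let $T$ be a countable complete theory with infinite models. For all infinite $\kappa\le\lambda$, we have $f_T(\kappa,\lambda)=f^1_T(\kappa,\lambda)$, and the value is given by the following table.
\[
\begin{array}{cll}
(1) & \lambda & \text{$\omega$-stable}\\
(2) & \lambda+2^{\aleph_0} & \text{superstable, not $\omega$-stable}\\
(3) & \lambda^{\aleph_0} & \text{stable, not superstable}\\
(4) & \lambda+2^\kappa & \text{supersimple, unstable}\\
(5) & \lambda^{\aleph_0}+2^\kappa & \text{simple, unstable, not supersimple}\\
(6) & \ded(\kappa,\lambda) & \text{NIP, unstable, not multi-order}\\
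(7) & \ded(\kappa,\lambda)^{\aleph_0} & \text{NIP, multi-order}\\
(8) & \lambda^\kappa & \text{neither simple nor NIP}
\end{array}
\]
In particular, only finitely many functions $f_T$ arise from countable theories.
\end{cor}

\begin{proof}
A theory that is both simple and NIP is stable, and a multi-order theory is unstable. So every $T$ falls under exactly one line. Lines (6) and (7) are the Main Theorem.
\end{proof}

\begin{rem}
On the diagonal $\kappa=\lambda$, lines (4), (5) and (8) merge, and the table becomes Keisler's. The last three lines cannot be merged in ZFC, already on the diagonal. Indeed, $(\ded\kappa)^{\aleph_0}<2^\kappa$ is consistent by Mitchell \cite{Mitchell}, and $\ded\kappa<(\ded\kappa)^{\aleph_0}$ is consistent by Chernikov, Kaplan and Shelah \cite{CKS}.
\end{rem}

\begin{rem}
Lines (6)--(8) can differ only when $\lambda<2^\kappa$. To see this, suppose that $2^\kappa\le\lambda<\lambda^\kappa$, and let $\mu$ be least with $\mu^\kappa>\lambda$. Then $\mu>\kappa$, $\cf\mu\le\kappa$ and $\mu^\kappa=\lambda^\kappa$. Represent each subset of $\mu$ of size $\kappa$ by the sequence of its traces on a cofinal sequence of proper initial segments of $\mu$. This gives a $(\kappa,\lambda)$-family of size $\lambda^\kappa$. Thus the Main Theorem has its content in the range $\kappa<\lambda<2^\kappa$, between Keisler's diagonal and the range where ordinary cardinal exponentiation decides the answer.
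\end{rem}

\end{document}
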